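\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\sym}{\mathrm{sym}^2}
\newcommand{\hf}{\tfrac12}
\newcommand{\ep}{\epsilon}
\newcommand{\summ}{\mathop{{\sum}^{h}}}
\newcommand{\sums}{\mathop{{\sum}^{*}}}
\newcommand{\Av}{\mathcal A_h}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Non-vanishing of symmetric square $L$-functions]{Non-vanishing of symmetric square $L$-functions and roots of quadratic congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $L(\frac12,\sym f)\neq0$ for a proportion of at least $\frac{279}{343}-o(1)$, which is more than $81.3\%$, of the holomorphic Hecke eigenforms $f$ of level one and weight at most $K$. The forms may be counted with or without harmonic weights. The earlier proportions, both weighted, were $70.37\%$ (Khan) and $76.69\%$ (Balkanova and Frolenkov). We use a mollifier of length $K^{3/4-\ep}$, which we handle by a large sieve inequality for roots of quadratic congruences.
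\end{abstract}

\maketitle

\section{Introduction}

If neither the functional equation nor the underlying arithmetic forces an $L$-function to vanish at its central point, the central value is expected to be non-zero. This can seldom be proved for every member of a family, so one tries to prove it for as large a proportion as possible. We consider the symmetric squares of cusp forms of level one, ordered by weight.

Write $H_k$ for the set of normalized Hecke eigenforms of level one and even weight $k$, so that $|H_k|=\frac{k}{12}+O(1)$. Let $a_f(n)$ be the Hecke eigenvalues of $f\in H_k$, scaled so that $|a_f(p)|\le 2$. The function
\begin{equation}\label{euler}
L(s,\sym f)=\zeta(2s)\sum_{n\ge1}\frac{a_f(n^2)}{n^s}=\prod_p\Big(1-\frac{a_f(p^2)}{p^{s}}+\frac{a_f(p^2)}{p^{2s}}-\frac1{p^{3s}}\Big)^{-1}
\end{equation}
is entire by a theorem of Shimura \cite{shim}, and
\begin{equation}\label{fe}
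G(x)\Gamma(k-\hf+x)L(\hf+x,\sym f),\qquad G(x)=\pi^{-3x/2}2^{-x}\frac{\Gamma(\frac34+\frac x2)}{\Gamma(\frac34)},
\end{equation}
is an even function of $x$. The harmonic average over $H_k$ is
\[
\summ_{f\in H_k}\alpha_f=\frac{2\pi^2}{k-1}\sum_{f\in H_k}\frac{\alpha_f}{L(1,\sym f)}.
\]
We prove the following.

\begin{theorem}\label{main}
Let $h\ge0$ be a smooth function with compact support in $(0,\infty)$, and fix $0<a<\frac34$. For all sufficiently large $K$,
\begin{equation}\label{mainineq}
\sum_{k\equiv0\bmod 2}h\Big(\frac kK\Big)\summ_{\substack{f\in H_k\\L(\frac12,\sym f)\ne0}}1\ \ge\ \Big(1-\frac1{(1+a)^3}\Big)\sum_{k\equiv0\bmod2}h\Big(\frac kK\Big)\summ_{f\in H_k}1 .
\end{equation}
The same holds with $\summ$ replaced on both sides by $\frac1{|H_k|}\sum$. Consequently
\begin{equation}\label{count}
\liminf_{K\to\infty}\frac{\#\{f\in\bigcup_{k\le K}H_k:\ L(\frac12,\sym f)\neq0\}}{\#\bigcup_{k\le K}H_k}\ge\frac{279}{343}=0.8134\ldots
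\end{equation}
\end{theorem}

\subsection{Earlier work}

The parameter $a$ records that the mollifier has length $K^a$. Khan \cite{khan} proved \eqref{mainineq} for $a<\frac12$, which gives the proportion $\frac{19}{27}=0.7037\ldots$, and raised the problem of removing the harmonic weights. Balkanova and Frolenkov \cite{bf26} recently extended \eqref{mainineq} to $a<\frac58$, which gives $\frac{1685}{2197}=0.7669\ldots$. Under the Generalized Riemann Hypothesis, Iwaniec, Luo and Sarnak \cite{ils} obtained $\frac89$ from the one-level density of zeros.

The function $1-(1+a)^{-3}$ is characteristic of symplectic families (see \cite{cs}). For quadratic Dirichlet $L$-functions, Soundararajan \cite{soun} reached the range corresponding to $a<1$, and hence the proportion $\frac78$. That is also the natural goal here, and we do not reach it. What stops us at $\frac34$ is the term $(MN)^{4/3}$ in Theorem \ref{LS}.

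\subsection{Lengthening the mollifier}

The second mollified moment is a combination of the averages of $L(\frac12,\sym f)^2a_f(\ell^2)$ with $\ell=mn$ and $m,n\le K^a$. In Section 3 we show that such an average is a main term plus a dual sum. Apart from local factors, the dual sum has the shape
\begin{equation}\label{shape}
\frac K\ell\sum_{0<|D|\le \ell^2/K^2}L(\hf,\chi_D)^2\,W_D(\ell),\qquad W_D(\ell)=\sum_{\substack{b\bmod 2\ell\\ b^2\equiv D\bmod 4\ell}}e\Big(\frac b{2\ell}\Big).
\end{equation}
It is empty for $\ell<K$, which is Khan's range. We obtain it by three applications of Poisson summation. The first leads to a form of Zagier's formula \cite{zag,bf18}. The other two take the place of the half-integral weight Voronoi formula, which Balkanova and Frolenkov \cite{bf26} combined with Weil's bound to treat each $\ell\le K^{5/4-\ep}$. We evaluate the resulting exponential sums instead of bounding them, and this produces the second factor $L(\frac12,\chi_D)$.

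For $\ell$ near $K^{3/2}$ we have to save $K^{1/4}$ over the trivial bound for \eqref{shape}, and we do so on average over $\ell=mn$. Following Duke, Friedlander and Iwaniec \cite{dfi}, we apply the Cauchy--Schwarz inequality with both $m$ and the root modulo $m$ outside the square. They estimate the resulting sum for a fixed discriminant by spectral methods, as do Grimmelt and Merikoski \cite{gm}. We use the average over $D$ instead. We first lengthen this average by positivity, as in Heath-Brown's proof of the quadratic large sieve \cite{hb}, and then apply Poisson summation to all three coefficients of a quadratic polynomial. Square discriminants would dominate the lengthened sum. We exclude them by requiring $D$ to be a non-residue modulo a small prime. By an argument of Linnik, this leaves out few other $D$.

Throughout, $\ep$ is a small positive constant that may change from line to line, and implied constants may depend on $\ep$ and $h$. We write $e(z)=e^{2\pi iz}$ and $\hat h(v)=\int h(u)e(-uv)\,du$. The notation $m\sim M$ means $M\le m<2M$.

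\section{The first twisted moment and preliminaries}

For a real function $h\in C_c^\infty(0,\infty)$ put
\[
\Av[\alpha_f]=\sum_{k\equiv0\bmod2}h\Big(\frac{k-1}K\Big)\summ_{f\in H_k}\alpha_f .
\]
Both $\Av[1]$ and $\sum_{k\equiv 0\bmod 2} h(\frac{k-1}K)$ equal $\frac K2\hat h(0)+O_A(K^{-A})$ for every $A$. The first moment is already known in a sufficient range.

\begin{theorem}[{Khan \cite[Theorem 2.1]{khan}}]\label{M1}
There is an absolute constant $C$ such that, for $\ell\le K^{2-\ep}$,
\[
\Av[L(\hf,\sym f)a_f(\ell^2)]=\frac K{2\sqrt\ell}\int_0^\infty h(t)\big(\log(tK/\ell)+C\big)dt+O(\ell^{1/2}K^\ep).
\]
\end{theorem}

\subsection{Hecke relations}

We have
\begin{equation}\label{hecke}
a_f(m^2)a_f(n^2)=\sum_{d_1d_2|(m,n)}\mu^2(d_1)\,a_f\big((mn/d_1d_2^2)^2\big).
\end{equation}
With $\eta_x(r)=\prod_{p|r}(1+p^{-1/2-x})$, it follows for $\Re x>\frac12$ that
\begin{equation}\label{hecke2}
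a_f(\ell^2)L(\hf+x,\sym f)=\zeta(1+2x)\sum_{dr=\ell}\frac{\eta_x(r)}{d^{1/2+x}}\sum_{m\ge1}\frac{a_f(m^2r^2)}{m^{1/2+x}} .
\end{equation}

Let the $a(p)$ be independent random variables with the Sato--Tate distribution, and define $a(n)$ by the Hecke relations. Then $\E[a(m)a(n)]=\delta_{m,n}$. Let $L_p(s)$ be the Euler factor in \eqref{euler} formed with $a(p^2)$. For $\Re x,\Re y>\frac12$,
\begin{equation}\label{model}
\begin{aligned}
\E\Big[a(\ell^2)\prod_pL_p(\hf+x)\Big]&=\zeta(1+2x)\ell^{-1/2-x},\\
\E\Big[a(\ell^2)\prod_pL_p(\hf+x)L_p(\hf+y)\Big]&=Z_\ell(x,y),
\end{aligned}
\end{equation}
where
\[
Z_\ell(x,y)=\zeta(1+2x)\zeta(1+2y)\zeta(1+x+y)\sum_{dr=\ell}\frac{\eta_x(r)}{d^{1/2+x}r^{1/2+y}}.
\]
These identities also hold prime by prime, and they show that $Z_\ell$ is symmetric in $x$ and $y$.

\subsection{The trace formula on average over the weight}

Petersson's formula gives
\begin{equation}\label{pet}
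\Av[a_f(m^2)a_f(n^2)]=\delta_{m,n}\sum_{k\equiv0\bmod2}h\Big(\frac{k-1}K\Big)+\sum_{c\ge1}\frac{S(m^2,n^2;c)}c\,\mathcal J\Big(\frac{mn}c\Big),
\end{equation}
where $\mathcal J(t)=2\pi\sum_{k\equiv 0\bmod 2} i^kh(\frac{k-1}K)J_{k-1}(4\pi t)$. We need a version of \cite[Corollary 8.2]{ils} that has no error term.

\begin{lemma}\label{bessel}
For $t>0$ we have
\[
\mathcal J(t)=2\Re\big(e(2t)\,Kt^{-1/2}\psi_K(K^2/t)\big),\qquad\psi_K=\psi+K^{-2}\psi_K^*.
\]
Here $\psi$ is independent of $K$, and $\psi,\psi_K^*$ are smooth on $[0,\infty)$. Their $j$-th derivatives at $\xi$ are $O_{j,A}((1+\xi)^{-A})$, provided that $K$ is large in terms of $j$ and $A$.
\end{lemma}

For a given $\ep$ we use only finitely many $j$ and $A$, so we shall not repeat this proviso.

\begin{proof}
Let $H(v)=\sum_{n\text{ odd}}h(n/K)\cos2\pi nv$. Bessel's integral gives
\[
\mathcal J(t)=2\pi i\int_{\R/\Z}H(v)e(2t\cos2\pi v)\,dv .
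\]
We have $H(v+\frac12)=-H(v)$. By Poisson summation, $H(v)-\frac K2\Re\hat h(Kv)$ and its derivatives are $O(K^{-A})$ for $|v|\le\frac13$. Take a smooth real function $\chi$ on $\R/\Z$, supported in $|v|<\frac13$, with $\chi(v)+\chi(v+\frac12)=1$. Substituting $w=\frac K\pi\sin\pi v$ and $\xi=K^2/t$, we get
\[
\mathcal J(t)=2\Re\Big(e(2t)\int_\R\phi_K(w)e(-4\pi^2w^2/\xi)\,dw\Big),\qquad\phi_K(w)=\frac{2\pi i\chi(v)H(v)}{K\cos\pi v}.
\]
By Plancherel's formula the integral equals $\xi^{1/2}\psi_K^0(\xi)$, where
\[
\psi_K^0(\xi)=\frac{e(-1/8)}{2\sqrt2\pi}\int_\R\hat\phi_K(\theta)e(\xi\theta^2/16\pi^2)\,d\theta .
\]
By Taylor's theorem, $\phi_K$ has an asymptotic expansion in the Schwartz space in powers of $K^{-2}$. Its coefficients are linear combinations of the functions $w^i\hat h^{(j)}(\pm w)$, whose Fourier transforms vanish near $0$. Integration by parts shows that $\psi_K^0$ is a polynomial in $K^{-2}$ with Schwartz coefficients, plus a remainder which is $O(K^{-A})$ together with its derivatives. This gives the required bounds for $\xi\le K^2$.

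For $t\le2$ the power series of $J_{k-1}$ gives $\mathcal J^{(j)}(t)\ll(t/K)^A$. So we may take
\[
\psi_K(\xi)=\chi_1(t)\psi_K^0(\xi)+\hf(1-\chi_1(t))\xi^{-1/2}e(-2t)\mathcal J(t),
\]
where $\chi_1$ is smooth and real, vanishes for $t\le1$ and equals $1$ for $t\ge2$.
\end{proof}

\section{The second twisted moment}

Put
\[
P_\ell(x,y;T)=\sum_{\pm,\pm}G(\pm x)G(\pm y)T^{\pm x\pm y}Z_\ell(\pm x,\pm y),
\]
where the signs of $x$ and $y$ vary independently. Near the origin this function has at most simple poles along the lines $x=0$, $y=0$, $x=\pm y$. It is invariant under reflection in each of these lines, so it is in fact holomorphic. The recipe of \cite{cfkrs} predicts that
\[
E(\ell)=\Av[L(\hf,\sym f)^2a_f(\ell^2)]-\frac K2\int_0^\infty h(t)P_\ell(0,0;tK)\,dt
\]
is small. In this section we prove this on average, using Theorem \ref{LS} from the next section.

\begin{theorem}\label{M2}
Let $1\le M,N\le K^{3/4}$ and $|\alpha_m|,|\beta_n|\le1$. Then
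\[
\sum_{m\le M}\sum_{n\le N}\frac{\alpha_m\beta_n}{\sqrt{mn}}E(mn)\ll(MN)^{2/3}K^\ep .
\]
\end{theorem}

\subsection{Quadratic congruences}

Let $\cQ_D(m)$ be the set of integer polynomials $Q(t)=mt^2+bt+c$ of discriminant $D$, up to translation of $t$ by integers. Its elements correspond to the classes $b\bmod 2m$ with $b^2\equiv D\bmod 4m$. Define the real numbers
\[
W_D(n;m)=\sum_{Q\in\cQ_D(m)}e\Big(\frac{nb}{2m}\Big),\qquad W_D(m)=W_D(1;m),\qquad\rho_m(D)=W_D(0;m),
\]
and $\rho_m^*(D)=\sum_{d|m}\mu(m/d)\rho_d(D)$. Since $(b+2mt)^2-D=4mQ(t)$, we have
\begin{equation}\label{lift}
W_D(j;mn)=\sum_{Q\in\cQ_D(m)}\ \sum_{\substack{t\bmod n\\ n|Q(t)}}e\Big(\frac{j(b+2mt)}{2mn}\Big).
\end{equation}
Let $\rho_Q(w)$ be the number of roots of $Q$ modulo $w$. For monic $Q$ it equals $\rho_w(D)$. Multiplying the roots of a monic polynomial by $n$ shows that
\begin{equation}\label{scale}
W_D(n;m)=W_{Dn^2}(m)\qquad\text{if }(n,m)=1\text{ and }D\equiv0,1\bmod 4 .
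\end{equation}

If $v_p(u)=i\le\infty$, the number of roots of $t(t+u)$ modulo $p^j$ is
\begin{equation}\label{local}
\rho_{p^j}(u^2)=p^{\lfloor j/2\rfloor}\quad(j\le2i),\qquad\rho_{p^j}(u^2)=2p^i\quad(j>2i).
\end{equation}
A monic quadratic with a root modulo $p^j$ is congruent to a translate of such a polynomial. Hence $\rho_{p^j}(D)\le2p^{\lfloor j/2\rfloor}$ and, by Hensel's lemma, $\rho_{p^j}(D)$ is constant for $j>v_p(D)$. In particular, uniformly in $D$,
\begin{equation}\label{rhosum}
\sum_{m\le M}\rho_m(D)\ll M^{1+\ep}.
\end{equation}

Put
\[
\cZ_Q(x)=\frac1{\zeta(\frac12+x)}\sum_{w\ge1}\frac{\rho_Q(w)}{w^{1/2+x}},\qquad\cZ_D(x)=\sum_{w\ge1}\frac{\rho_w^*(D)}{w^{1/2+x}} .
\]
These agree when $Q$ is monic, and $\cZ_0(x)=\zeta(2x)/\zeta(1+2x)$. For $D\ne0$, let $\chi_D$ be the primitive character attached to $\mathbb Q(\sqrt D)$.

\begin{lemma}\label{ZQ}
Let $d\ge 1$ and $Q=gQ'$, where $Q'$ is primitive with leading coefficient $r'\geq 1$ and discriminant $D'\ne0$. Then
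\[
\zeta(1+2x)\eta_x(dgr')\cZ_Q(x)=L(\hf+x,\chi_{D'})\,\Pi(x).
\]
The function $\Pi$ depends only on $d$, $g$, $D'$ and the set of primes dividing $(r',dgD')$. For $\Re x\ge-\frac14$ it is holomorphic and $\ll g^{1/2}|dgD'|^{\ep+4\max(0,-\Re x)}$.
\end{lemma}

\begin{proof}
We have $\rho_Q(w)=(g,w)\rho_{Q'}(w/(g,w))$. For $j\ge1$, the number $\rho_{Q'}(p^j)$ equals $\rho_{p^j}(D')$ if $p\nmid r'$. It equals $1$ if $p|r'$ and $p\nmid D'$, and $0$ if $p|(r',D')$. So at $p\nmid dgD'$ the Euler factor of $\eta_x(dgr')\cZ_Q(x)$ is $1+\chi_{D'}(p)p^{-1/2-x}$, whether or not $p|r'$. At each remaining prime, the factor of $\cZ_Q$ is a polynomial in $p^{-1/2-x}$ of degree at most $v_p(g^2D')+1$, whose $j$-th coefficient is $O(p^{(j+v_p(g))/2})$. The lemma follows.
\end{proof}

\begin{lemma}\label{degenerate}
For $(n,r)=1$ and $\Re x>1$,
\[
\sum_{w\ge1}\frac{\rho^*_{rw}(n^2w^2)}{w^{1/2+x}}=\frac1{\zeta(\frac12+x)}\sum_{w\ge1}\frac{W_0(nw;rw)}{w^{1/2+x}}=\cZ_0(x)\,r^{1/2-x}\frac{\eta_{-x}(r)}{\eta_x(r)}.
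\]
\end{lemma}

\begin{proof}
The sum $W_0(nw;rw)$ equals $\rho_{rw}(0)$ if $\rho_{rw}(0)|nw$, and vanishes otherwise. By \eqref{local}, the first two expressions have the same Euler factor as $\cZ_0(x)$ at $p\nmid r$. If $p^j\|r$ with $j\ge1$, their factors are
\[
p^{(j-1)(\frac12-x)}+\frac{(1-p^{-1})p^{j(\frac12-x)}}{1-p^{-2x}}\quad\text{and}\quad(1-p^{-\frac12-x})\sum_{i\ge j-1}p^{\lfloor\frac{i+j}2\rfloor-i(\frac12+x)}.
\]
Both equal $p^{j(1/2-x)}(1+p^{x-1/2})(1-p^{-1/2-x})/(1-p^{-2x})$.
\end{proof}

\subsection{A reciprocity formula}

For a given $r\ge1$, define
\[
T(u,v;c)=\sum_{m\bmod c}\rho_c(u^2+4urm)\,e(vm/c).
\]

\begin{lemma}\label{recip}
Let $u,v,c\ge1$ and $q=ur$. Then
\begin{multline*}
T(u,v;c)=\sqrt{\frac c{2qv}}\;e\Big(\frac18-\frac{uv}{4rc}\Big)\sum_{g|(q,v)}g\sum_{d|(u,q/g)}\mu(d)\\
\times\sum_{D\bmod 4qv/g^2}\rho_{v/g}(D)\,W_D\Big(\frac ud;\frac q{gd}\Big)e\Big(-\frac{cDg^2}{4qv}\Big).
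\end{multline*}
\end{lemma}

\begin{proof}
The number $\rho_c(u^2+4qm)$ counts the $t\bmod c$ for which $t^2+ut=qm+cs$ with $s\in\Z$. Summing over $s$ in place of $m$ gives
\[
T(u,v;c)=\frac1q\sum_{t\bmod cq}e\Big(\frac{v(t^2+ut)}{cq}\Big)\sum_{\substack{s\bmod q\\ q|t^2+ut-cs}}e\Big(-\frac{vs}q\Big).
\]
The inner sum is $q^{-2}\sum_{A,B\bmod q}\mathcal F(A,B)e((Ac+Bt)/q)$, where
\[
\mathcal F(A,B)=\sum_{\substack{c',t,s\bmod q\\ q|t^2+ut-c's}}e\Big(-\frac{Ac'+Bt+vs}q\Big).
\]
The reciprocity law for Gauss sums \cite[Theorem 1.2.2]{bew} states that
\[
\sum_{t\bmod n}e\Big(\frac{vt^2+bt}n\Big)=\sqrt{\frac n{2v}}\,e(\tfrac18)\sum_{z\bmod 2v}e\Big(-\frac{(b+nz)^2}{4vn}\Big).
\]
Applying it with $n=cq$ and $b=uv+Bc$, we find that $T(u,v;c)$ equals
\begin{equation}\label{aftergauss}
\frac1{q^3}\sqrt{\frac{cq}{2v}}\,e\Big(\frac18-\frac{uv}{4rc}\Big)\sum_{\substack{A\bmod q\\B\bmod2qv}}\mathcal F(A,B)\,e\Big(-\frac{uB}{2q}-\frac{c(B^2-4Av)}{4qv}\Big).
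\end{equation}

The evaluation of $\mathcal F$ is a variant of an identity of Kohnen \cite{koh}. Detect the congruence by the characters $e(j\,\cdot/q')$ with $q=gq'$ and $(j,q')=1$. The terms with a given $g$ vanish unless $(A,B,v)=g(A',B',v')$ with integers $A',B',v'$. In that case we sum over $s$ and $c'$ and replace $t$ by $\bar jt$, which gives
\[
g^2\sum_{t\bmod q'}e\Big(\frac{ut}{q'}\Big)\sums_{j\bmod q'}e\Big(\frac{\bar j(t^2-B't+A'v')}{q'}\Big).
\]
On evaluating the Ramanujan sum, this becomes
\[
e\Big(\frac{uB}{2q}\Big)g^2q'\sum_{d|(u,q')}\mu(d)W_D\Big(\frac ud;\frac{q'}d\Big),\qquad D=B'^2-4A'v'.
\]
In \eqref{aftergauss}, $A'$ runs modulo $q'$ and $B'$ modulo $2qv'$. Each class $D\bmod 4q'v'$ therefore arises $q\rho_{v'}(D)$ times, and the lemma follows.
\end{proof}

\subsection{An integral transform}

Say that a smooth function $\phi$ on $\R\setminus\{0\}$ has \emph{order} $b$ if $\xi^j\phi^{(j)}(\xi)\ll_{j,A,\ep}|\xi|^{b-\ep}(1+|\xi|)^{-A}$ for all $j,A,\ep$. For such $\phi$ put
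\[
\mathcal T_z\phi(\xi)=\int_\R|t|^{-1-z}\phi(1/t)e(-t\xi)\,dt .
\]
The integrand extends smoothly to $t=0$ and vanishes there. Insert a smooth dyadic partition of unity. By integration by parts, the part $|t|\asymp Y$ contributes
\[
\ll\min(Y^A,Y^{-\Re z-b+\ep})(1+Y|\xi|)^{-A}
\]
to $\xi^j(\mathcal T_z\phi)^{(j)}(\xi)$. Thus $\mathcal T_z\phi(\xi)$ is entire in $z$ for $\xi\neq0$, and $\mathcal T_z\phi$ has order $\min(0,b+\Re z)$.

Let $\omega_0(\xi)=\xi^{1/2}\psi_K(\xi)$ for $\xi>0$ and $\omega_0(\xi)=0$ for $\xi<0$. Define
\[
\omega_1=\mathcal T_{y-1/2}\,\omega_0,\qquad\omega_2=\mathcal T_{x-y}\,\omega_1,\qquad\omega_3=\mathcal T_y\Big(e\Big(\frac{\sgn\xi}8-\frac\xi{4K^2}\Big)\omega_2(\xi)\Big).
\]
For $\xi\ne0$ these are entire in $(x,y)$. The function $\omega_2$ has order $\min(0,\Re x,\Re(x-y))$, and $\omega_3$ has order $\min(0,\Re x,\Re y,\Re(x+y))$. These bounds are uniform in $K$ and locally uniform in $(x,y)$.

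\begin{lemma}\label{atzero}
The values $\omega_1(0),\omega_2(0),\omega_3(0)$, defined for $\Re x>\Re y>0$, continue meromorphically to $\Re x,\Re y>-\frac14$. For $|x|,|y|\le\frac1{10}$, each is a meromorphic function independent of $K$ plus $O(K^{-2}|xy(x^2-y^2)|^{-1})$.
\end{lemma}

\begin{proof}
Write $\tilde\phi^\pm(s)=\int_0^\infty\phi(\pm\xi)\xi^{s-1}d\xi$. If $b+\Re z>0$, then $\mathcal T_z\phi(0)=\tilde\phi^+(z)+\tilde\phi^-(z)$, and for $0<\Re s<1$,
\[
\widetilde{\mathcal T_z\phi}{}^{\pm}(s)=(2\pi)^{-s}\Gamma(s)\big(e(\mp s/4)\tilde\phi^+(s+z)+e(\pm s/4)\tilde\phi^-(s+z)\big).
\]
Suppose first that we omit the factor $e(-\xi/4K^2)$ from the definition of $\omega_3$. Up to entire factors independent of $K$, the three values are then
\[
\tilde\psi_K(y),\qquad\Gamma(x-y)\tilde\psi_K(x),\qquad\Gamma(x)\Gamma(y)\tilde\psi_K(x+y).
\]
By Lemma \ref{bessel}, the Mellin transform $\tilde\psi_K(s)$ continues to $\Re s>-1$ with at most a simple pole at $0$, and it equals $\tilde\psi(s)+O(K^{-2}/|s|)$ for $|s|\le\frac12$. Restoring the omitted factor changes $\omega_3(0)$ by
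\[
\int_\R|\xi|^{y-1}e(\tfrac18\sgn\xi)\big(e(-\xi/4K^2)-1\big)\omega_2(\xi)\,d\xi .
\]
For $\Re x,\Re y>-\frac14$ this is holomorphic and locally $O(K^{-2})$.
\end{proof}

\subsection{Proof of Theorem \ref{M2}: Poisson summation}

Let
\[
\mathcal M_h(x,y)=\Av[L(\hf+x,\sym f)L(\hf+y,\sym f)a_f(\ell^2)].
\]
Suppose first that $\Re y>3$ and $\Re x>\Re y+2$. Trivial bounds then show that all the series below converge absolutely. By \eqref{hecke2}, \eqref{pet} and Lemma \ref{bessel},
\begin{equation}\label{start}
\mathcal M_h(x,y)=Z_\ell(x,y)\sum_{k\equiv0\bmod 2}h\Big(\frac{k-1}K\Big)+\mathcal O(x,y)+\overline{\mathcal O(\bar x,\bar y)},
\end{equation}
where
\begin{align*}
\mathcal O(x,y)&=\zeta(1+2x)\zeta(1+2y)\sum_{d_1r=\ell}\frac{\eta_x(r)}{d_1^{1/2+x}}\,\mathcal O_r,\\
\mathcal O_r&=\sum_{n,m,c\ge1}\frac{S(n^2,m^2r^2;c)\,e(2nmr/c)}{n^{1/2+y}m^{1/2+x}c}\,\omega_0\Big(\frac{cK^2}{nmr}\Big).
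\end{align*}

\emph{The sum over $n$.} Opening the Kloosterman sum and rescaling $n$, we have
\begin{align*}
\sum_{n\bmod c}S(n^2,b^2;c)e\Big(\frac{(2b+u)n}c\Big)&=\sum_{n\bmod c}\ \sums_{j\bmod c}e\Big(\frac{j(n^2+(2b+u)n+b^2)}c\Big)\\
&=c\,\rho_c^*(u^2+4ub).
\end{align*}
Poisson summation in $n$ modulo $c$ therefore gives
\[
\mathcal O_r=\frac{(K^2/r)^{1/2-y}}{\zeta(\frac12+y)}\sum_{m,c\ge1}\sum_{u\in\Z}\frac{\rho_c(u^2+4urm)}{m^{1+x-y}c^{1/2+y}}\,\omega_1\Big(\frac{uK^2}{rm}\Big).
\]
The terms with $u=0$ contribute
\begin{equation}\label{mt1}
(K^2/r)^{1/2-y}\omega_1(0)\zeta(1+x-y)\cZ_0(y).
\end{equation}

\emph{The sum over $m$.} In the other terms we transfer the sign of $u$ to $m$, so that $u\ge1$ and $m\in\Z\setminus\{0\}$. By Poisson summation in $m$ modulo $c$, they contribute
\begin{equation}\label{second}
\frac{(K^2/r)^{1/2-x}}{\zeta(\frac12+y)}\sum_{u,c\ge1}\sum_{v\in\Z}\frac{T(u,v;c)}{u^{x-y}c^{3/2+y}}\,\omega_2\Big(\frac{uvK^2}{rc}\Big).
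\end{equation}
We have $T(u,0;c)=c\rho_{(c,ur)}(u^2)=c\sum_{d|(c,ur)}\rho_d^*(u^2)$. The pairs $(u,d)$ with $d|ur$ are given uniquely by $u=nw$ and $d=r'w$, where $r'|r$ and $(n,r')=1$. Put $\zeta_{r'}(s)=\zeta(s)\prod_{p|r'}(1-p^{-s})$. By Lemma \ref{degenerate}, the terms with $v=0$ contribute
\begin{equation}\label{mt2}
(K^2/r)^{1/2-x}\omega_2(0)\cZ_0(x)\sum_{r'|r}\frac{\zeta_{r'}(x-y)}{r'^{\,x+y}}\frac{\eta_{-x}(r')}{\eta_x(r')}.
\end{equation}

\emph{The sum over $c$.} For $v\neq0$ we insert Lemma \ref{recip}, using $T(u,-v;c)=\overline{T(u,v;c)}$, and transfer the sign of $v$ to $c$. Poisson summation in $c\in\Z$ extends the sum over $D$ to all integers. The rest of \eqref{second} becomes
\begin{multline*}
\frac{(K^2/r)^{1/2-x-y}}{\sqrt{2r}\,\zeta(\frac12+y)}\sum_{u,v\ge1}\frac1{u^{1/2+x}v^{1/2+y}}\sum_{g|(ur,v)}g\sum_{d|(u,ur/g)}\mu(d)\\
\times\sum_{D\in\Z}\rho_{v/g}(D)W_D\Big(\frac ud;\frac{ur}{gd}\Big)\omega_3\Big(\frac{Dg^2K^2}{4r^2}\Big).
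\end{multline*}
Write $g=d_2n$ and $r=d_2r'$ with $(n,r')=1$. The conditions on $u$ say that $u=dnw$ with $d,w\ge1$ arbitrary. Summing over $v$ and $d$, we obtain
\begin{multline}\label{third}
\frac{K^{1-2x-2y}}{\sqrt2}\sum_{d_2r'=r}d_2^{\,x-1/2}r'^{\,x+y-1}\sum_{(n,r')=1}\frac1{n^{x+y}}\\
\times\sum_{D\in\Z}\frac{\cZ_D(y)}{\zeta(\frac12+x)}\sum_{w\ge1}\frac{W_D(nw;r'w)}{w^{1/2+x}}\,\omega_3\Big(\frac{Dn^2K^2}{4r'^2}\Big).
\end{multline}
By Lemma \ref{degenerate}, the terms with $D=0$ contribute
\begin{equation}\label{mt3}
\frac{K^{1-2x-2y}}{\sqrt2}\omega_3(0)\cZ_0(x)\cZ_0(y)\sum_{d_2r'=r}d_2^{\,x-1/2}r'^{\,y-1/2}\zeta_{r'}(x+y)\frac{\eta_{-x}(r')}{\eta_x(r')}.
\end{equation}
Let $\mathcal E_\ell(x,y)$ be the contribution to $\mathcal O(x,y)$ of the terms of \eqref{third} with $D\ne0$. By \eqref{lift},
\begin{multline}\label{dual}
\mathcal E_\ell(x,y)=\frac{K^{1-2x-2y}}{\sqrt2}\zeta(1+2x)\zeta(1+2y)\sum_{d_1d_2r=\ell}\frac{\eta_x(d_2r)\,r^{x+y-1}}{d_1^{1/2+x}d_2^{1/2-x}}\\
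\times\sum_{(n,r)=1}\sum_{D\ne0}\frac{\cZ_D(y)}{n^{x+y}}\sum_{Q\in\cQ_D(r)}\cZ_Q(x)\,e\Big(\frac{nb}{2r}\Big)\omega_3\Big(\frac{Dn^2K^2}{4r^2}\Big).
\end{multline}
By Lemma \ref{ZQ} and the decay of $\omega_3$, this series continues meromorphically to $\Re x,\Re y>-\frac14$, with poles only at $x=\frac12$ and $y=\frac12$. By Lemma \ref{atzero}, the terms \eqref{mt1}, \eqref{mt2} and \eqref{mt3} continue to the same region. So our formula for $\mathcal M_h(x,y)$ holds there.

\subsection{Proof of Theorem \ref{M2}: the main term}

Let $|x|,|y|\le\frac1{10}$ and $xy(x^2-y^2)\ne0$. We have shown that
\begin{equation}\label{four}
\mathcal M_h(x,y)=\sum_{z\in\{0,x,y,x+y\}}\big(C_z(x,y;h)+O(K^{-2})\big)K^{1-2z}+\mathcal E_\ell(x,y)+\overline{\mathcal E_\ell(\bar x,\bar y)}.
\end{equation}
The four coefficients are meromorphic and independent of $K$, and $C_0=\frac12\hat h(0)Z_\ell(x,y)$. The implied constant depends on $\ell,x,y$. If $\ell\le K^{3/2}$, then by \eqref{mt1}, \eqref{mt2} and \eqref{mt3} it is $\ll\ell^{-1/2}K^\ep$ on the torus
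\[
\mathbb T=\Big\{(x,y):\ |x|=\frac1{4\log K},\ |y|=\frac1{2\log K}\Big\}.
\]

The functional equation determines the other three coefficients. Fix $\ell$ and real $x,y$ as above, and let $K\to\infty$. The decay of $\omega_3$ gives $\mathcal E_\ell\ll K^{-10}$. By \eqref{fe} and Stirling's formula,
\[
L(\hf+x,\sym f)=\frac{G(-x)}{G(x)}(k-1)^{-2x}\big(1+O(k^{-2})\big)L(\hf-x,\sym f).
\]
Put $h_x(t)=t^{-2x}h(t)$. With the convexity bound $L(\frac12+x,\sym f)\ll k^{1/2-x+\ep}$, we get
\[
\mathcal M_h(x,y)=\frac{G(-x)}{G(x)}K^{-2x}\mathcal M_{h_x}(-x,y)+O(K^{1/5+\ep}).
\]
The four exponents $1-2z$ are distinct and at least $\frac35$, so we may insert \eqref{four} on both sides and compare coefficients. This gives
\[
C_x(x,y;h)=\frac{G(-x)}{G(x)}C_0(-x,y;h_x).
\]
Reflecting $y$, or both variables, gives $C_y$ and $C_{x+y}$ in the same way. Hence
\[
\sum_zC_z(x,y;h)K^{1-2z}=\frac K2\int_0^\infty h(t)\frac{P_\ell(x,y;tK)}{G(x)G(y)(tK)^{x+y}}\,dt .
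\]
This identity holds for all $K$ and $\ell$, and extends to complex $x,y$ by analytic continuation.

Write $\langle\,\cdot\,\rangle$ for the mean over $\mathbb T$. The mean of a holomorphic function is its value at the origin. So \eqref{four} gives, for $\ell\le K^{3/2}$,
\begin{equation}\label{Eell}
E(\ell)=2\Re\langle\mathcal E_\ell(x,y)\rangle+O(\ell^{-1/2}K^{-1+\ep}).
\end{equation}

\subsection{Proof of Theorem \ref{M2}: the dual sum}

By \eqref{Eell}, it suffices to prove the theorem with $\mathcal E_{mn}(x,y)$ in place of $E(mn)$, uniformly for $(x,y)\in\mathbb T$. Put
\[
\mathcal L(D)=|L(\hf+x,\chi_D)L(\hf+y,\chi_D)|.
\]
Heath-Brown \cite[Theorem 2]{hb} showed that for fixed $\sigma\in[\frac12,1)$, the sum of $|L(\sigma+it,\chi)|^4$ over real primitive characters of conductor at most $X$ is $\ll(X(1+|t|))^{1+\ep}$. Use this with $\sigma=\frac12+\ep$, together with the functional equation and the Phragm\'en--Lindel\"of principle. After summing over the square factors of $D$, we get
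\begin{equation}\label{fourth}
\sum_{0<|D|\le X}\mathcal L(D)^2\ll X^{1+\ep}.
\end{equation}

We first simplify \eqref{dual}. Write $Q=gQ'$ with $Q'$ primitive, and apply Lemma \ref{ZQ} to $\cZ_Q(x)$ and $\cZ_D(y)$. The factor $\Pi$ is the same for all $Q'$ with a given leading coefficient and discriminant. So we can remove the primitivity condition by M\"obius inversion, writing $Q'=g'Q''$. Now $Q''$ runs over a complete set $\cQ_{D''}(r'')$ with $D''\equiv0,1\bmod4$. By \eqref{scale}, the sum over $Q''$ is $W_{D''n^2}(r'')$. We rename $d_1d_2gg'$, $D''n^2$ and $r''$ as $d$, $D$ and $r$, and collect terms. The result is
\begin{equation}\label{dual2}
\mathcal E_\ell(x,y)=K\sum_{dr=\ell}\frac{r^{x+y-1}}{\sqrt d}\sum_{D\ne0}\Theta(d,D,r)\,W_D(r)\,\omega_3\Big(\frac{DK^2}{4r^2}\Big).
\end{equation}
Here $\Theta(d,D,r)$ depends on $r$ only through $(r,dD)$, since this is true both of $\Pi$ and of the condition $(n,r)=1$. Moreover $\Theta(d,D,r)\ll(K|D|)^\ep\mathcal L(D)$, because the factor $g^{1/2}$ from Lemma \ref{ZQ} is accompanied by $(gg')^{x+y-1}$.

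Multiply \eqref{dual2} by $\alpha_m\beta_n/\sqrt{mn}$, where $\ell=mn$, and sum. Each $d$ now has weight $1/d$. Write $d=d'd''$ with $d'=(d,m)$, so that $d''|n$, and replace $m,n$ by $d'm,d''n$. At the cost of a factor $K^\ep$ we may fix $d'$ and $d''$ and restrict to dyadic ranges. We again denote these by $m\sim M$ and $n\sim N$, and by symmetry we assume $N\le M\le K^{3/4}$. Put
\[
R=MN,\qquad X=K^{\ep}R^2/K^2.
\]
The terms with $|D|>X$ are negligible, so we assume $X\ge1$. Separate the variables in $\omega_3$ by Mellin inversion on the line $\Re s=\ep$, where $\tilde\omega_3^\pm(s)$ decays rapidly. It remains to bound $K^{1+\ep}R^{-3/2}\Sigma$, where
\[
\Sigma=\sum_{0<|D|\le X}\Big|\sum_{m\sim M}\sum_{n\sim N}\alpha_m\beta_n\Theta(d,D,mn)W_D(mn)\Big|
\]
with new coefficients $|\alpha_m|,|\beta_n|\le1$.

For fixed $D$ and $m$, the quantity $\Theta(d,D,mn)$ is a function of $(n,dD)$. By M\"obius inversion it equals $\sum_{j|(n,dD)}\theta_j$ with $\theta_j\ll K^\ep\mathcal L(D)$. Define
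\begin{equation}\label{SQ}
\cS(Q,n)=\sum_{\substack{t\bmod n\\ n|Q(t)}}e\Big(\frac{b+2mt}{2mn}\Big),\qquad Q(t)=mt^2+bt+c.
\end{equation}
Then \eqref{lift} gives
\[
\Sigma\ll K^\ep\sum_{0<|D|\le X}\mathcal L(D)\sum_{j|dD}\sum_{m\sim M}\sum_{Q\in\cQ_D(m)}\Big|\sum_{\substack{n\sim N\\ j|n}}\beta_n\cS(Q,n)\Big|,
\]
and this inequality holds for each $D$ separately.

Fix a large integer $i$. Call $D$ \emph{exceptional} if $(\frac Dp)\ne-1$ for every odd prime $p\le X^{1/2i}$. Such $D$ avoid $\frac{p-1}2$ classes modulo each of these primes. We apply the large sieve \cite[Theorem 7.14]{ik}, keeping only the moduli that are products of $i$ of these primes. It shows that there are $O(X^{1/2+\ep})$ exceptional $D$ with $|D|\le X$. By \eqref{rhosum}, \eqref{fourth} and the Cauchy--Schwarz inequality, they contribute $O(K^\ep X^{3/4}R)$ to $\Sigma$.

For the other $D$ we apply the Cauchy--Schwarz inequality in $D,j,m,Q$. The first factor is $\ll K^\ep(XM)^{1/2}$ by \eqref{rhosum} and \eqref{fourth}. In the second we drop the condition $j|dD$, and apply Theorem \ref{LS} for each $j$ and each odd $p\le X^{1/2i}$. If $i$ is large in terms of $\ep$, this factor is $\ll K^\ep(XM+R^{4/3})^{1/2}N^{1/2}$. Altogether
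\[
\Sigma\ll K^\ep\big(XMN^{1/2}+X^{1/2}R^{7/6}+X^{3/4}R\big),
\]
and so
\[
KR^{-3/2}\Sigma\ll K^\ep\Big(\frac{M^{3/2}N}K+R^{2/3}+\frac R{K^{1/2}}\Big)\ll K^\ep R^{2/3},
\]
because $N\le M\le K^{3/4}$. This proves Theorem \ref{M2}.

\section{A large sieve for roots of quadratic congruences}

This section involves no modular forms. The sum $\cS(Q,n)$ is defined in \eqref{SQ}, and $\|\beta\|^2=\sum_n|\beta_n|^2$.

\begin{theorem}\label{LS}
There is an absolute constant $c_0$ with the following property. Let $p$ be an odd prime, $X\ge1$ and $1\le N\le M$. For any complex numbers $\beta_n$,
\[
\sum_{\substack{|D|\le X\\(\frac Dp)=-1}}\sum_{m\sim M}\sum_{Q\in\cQ_D(m)}\Big|\sum_{n\sim N}\beta_n\cS(Q,n)\Big|^2\ll p^{c_0}(XM)^\ep\big(XM+(MN)^{4/3}\big)\|\beta\|^2 .
\]
\end{theorem}

We begin with the sums that Poisson summation will produce.

\subsection{A bilinear form}

For $l\ne0$ and a unit $\lambda$ modulo $l$, put
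\[
\Lambda(l,\lambda)=\{(w_1,w_2)\in\Z^2:\ w_2\equiv\lambda w_1\bmod l\},\qquad\cG_j(l,\lambda)=\sum_{\substack{z\bmod l\\ \lambda z^2\equiv j\bmod l}}e\Big(\frac{(\lambda-1)z}l\Big).
\]
Neither depends on the sign of $l$. Let $\nu=\nu(n_1,n_2;l,\lambda)$ be $1$ if the pair $(n_1,n_2)$ is a primitive vector of the lattice $\Lambda(l,\lambda)$, and $0$ otherwise. Thus
\begin{equation}\label{nu}
\nu=\sum_{s|n_1,\ s|n_2}\mu(s)\,\mathbf 1_{n_2/s\,\equiv\,\lambda n_1/s\bmod l}.
\end{equation}

\begin{lemma}\label{bilinear}
Let $J,L,N\ge1$, $|\gamma(l,j)|\le1$ and $|\beta'_n|=|\beta_n|$. Then
\begin{multline*}
\sum_{l\sim L}\ \sums_{\lambda\bmod l}\ \sum_{n_1,n_2\sim N}\beta_{n_1}\beta'_{n_2}\,\nu\sum_{0<|j|\le J}\gamma(l,j)\cG_j(l,\lambda)\\
\ll(LN)^\ep\Big(JL^{1/2}N+(L+N^{4/3})^{1/2}(L^2J+L^{3/2}J^2)^{1/2}\Big)\|\beta\|^2 .
\end{multline*}
\end{lemma}

\begin{proof}
We suppress factors $(LN)^\ep$. Let $\cG(l,\lambda)$ be the sum over $j$, and put $\widehat\cG(l,\chi)=\sums_{\lambda\bmod l}\bar\chi(\lambda)\cG(l,\lambda)$. Let $l_2$ be the squarefull part of $l$. Bounding $l_2^{1/2}$ by $2Ll_2^{1/2}/l$ and forming an Euler product over the primes up to $2L$, we get
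\begin{equation}\label{full}
\sum_{l\sim L,\ d|l}l_2^{1/2}\ll Ld^{-1/2}.
\end{equation}

We need two estimates for complete sums. Both sums factor over the prime powers dividing $l$. Modulo $l_2$ we use only that $\lambda z^2\equiv j$ has $\ll(j,l_2)^{1/2}$ solutions $z$. At a prime $q\|l$, each local sum is trivially $O(q)$.

First consider $\sums_\lambda\bar\chi(\lambda)\cG_j(l,\lambda)$. If $q\|l$ and $q\nmid j$, we substitute $\lambda=j\bar z^2$. The local sum becomes a twisted Kloosterman sum, which is at most $2\sqrt q$ by Weil's bound. So the whole sum is $\ll(ll_2(j,l))^{1/2}$, and
\begin{equation}\label{pointwise}
\widehat\cG(l,\chi)\ll J(ll_2)^{1/2}.
\end{equation}

Next consider $\sums_\lambda\cG_{j_1}(l,\lambda)\overline{\cG_{j_2}(l,\lambda)}$. For $j_1=j_2$ it is $\ll l(j_1,l)$. Suppose that $q\|l$ and $q\nmid j_1j_2(j_1-j_2)$. The two roots then satisfy $z_2\equiv\kappa z_1$, where $\kappa^2j_1\equiv j_2$ and so $\kappa\not\equiv1$. For each such $\kappa$, the phase is a unit multiple of $(1-\kappa)(j_1\bar z_1-z_1)/q$. By Weil's bound the local sum is at most $4\sqrt q$. For $j_1\ne j_2$, the whole sum is therefore
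\[
\ll\big(ll_2(j_1,l)(j_2,l)(j_1-j_2,l)\big)^{1/2}\le(ll_2)^{1/2}\big((j_1,l)(j_2,l)+(j_1-j_2,l)\big).
\]
Parseval's identity and \eqref{full} now give
\begin{equation}\label{meansq}
\sum_{l\sim L}\sum_{\chi\bmod l}|\widehat\cG(l,\chi)|^2\ll L\,(L^2J+L^{3/2}J^2).
\end{equation}

We turn to the sum in the lemma, and take $\beta_n=\beta_n'=0$ unless $n\sim N$. Insert \eqref{nu}. The integers $n_1/s$ and $n_2/s$ have the same greatest common divisor $g$ with $l$. Divide by $g$ and detect the congruence with characters modulo $l/g$. Then pass to primitive characters, removing the condition of coprimality to $l/g$ by M\"obius inversion. The sum is
\begin{equation}\label{chars}
\ll\sum_{g}\frac gL\sum_{q\ge1}\ \sums_{\chi\bmod q}\mathcal B_g(\chi)\sum_{l\sim L,\ gq|l}|\widehat\cG(l,\chi)|,
\end{equation}
where $\chi$ is primitive and
\[
\mathcal B_g(\chi)=\sum_{d\equiv0\bmod g}\Big(\Big|\sum_n\beta_{dn}\bar\chi(n)\Big|^2+\Big|\sum_n\beta'_{dn}\chi(n)\Big|^2\Big).
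\]
Let $b_g=\sum_{g|n}|\beta_n|^2$, so that $\sum_gb_g\ll\|\beta\|^2$. We apply the multiplicative large sieve \cite[Theorem 7.13]{ik} to the sums over $n$ and to their squares. With Minkowski's inequality in the second case, this gives
\begin{align*}
\sum_{q\sim F}\ \sums_{\chi\bmod q}\mathcal B_g(\chi)&\ll(F^2+N/g)\,b_g,\\
\Big(\sum_{q\sim F}\ \sums_{\chi\bmod q}\mathcal B_g(\chi)^2\Big)^{1/2}&\ll(F+N/g)\,b_g .
\end{align*}
Consider the part of \eqref{chars} with a given $g$ and $q\sim F$. If $gF\le N^{2/3}$, then \eqref{pointwise} and \eqref{full} bound it by
\[
\frac gL\Big(F^2+\frac Ng\Big)b_g\,\frac{JL^{3/2}}{(gF)^{1/2}}\ll JL^{1/2}Nb_g .
\]
If $N^{2/3}<gF\le2L$, then the Cauchy--Schwarz inequality and \eqref{meansq} bound it by
\[
\frac gL\Big(\frac L{gF}\Big)^{1/2}\Big(F+\frac Ng\Big)b_g\,L^{1/2}(L^2J+L^{3/2}J^2)^{1/2},
\]
which is $\ll(L+N^{4/3})^{1/2}(L^2J+L^{3/2}J^2)^{1/2}b_g$. Summing over $g$ and dyadic $F$ completes the proof.
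\end{proof}

\subsection{Proof of Theorem \ref{LS}: Poisson summation}

We write $\lessapprox$ for an upper bound up to a factor $O(p^{O(1)}(XM)^\ep)$. The left side of the theorem increases with $X$. So we may assume that
\begin{equation}\label{enlarge}
X\ge M^{1/3}N^{4/3},
\end{equation}
and we must show that the sum is $\lessapprox XM\|\beta\|^2$. If $(\frac Dp)=-1$, then $\cS(Q,n)=0$ for $p|n$. Splitting the remaining $n$ into two classes, we may assume that $(\frac np)$ is a non-zero constant on the support of $\beta$.

Identify $Q$ with $(m,b,c)\in\Z^3$, and write $Q(t)=m(t-\xi)^2+\delta$, where $\xi=-b/2m$ and $\delta=-D/4m$. Choose three non-negative smooth functions:
\begin{itemize}
\item $U$, supported in $[\frac12,3]$, with $U\ge1$ on $[1,2]$;
\item $V$, even, with $V\ge1$ on $[-1,1]$ and $\hat V\in C_c^\infty(\R)$;
\item $\varphi$, compactly supported, with $\sum_{i\in\Z}\varphi(\xi+i)=1$.
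\end{itemize}
Let $\varpi(Q)$ be the indicator function of the condition $(\frac Dp)=-1$. Our sum is at most $\sum_{n_1,n_2}\beta_{n_1}\bar\beta_{n_2}\mathcal K(n_1,n_2)$, where
\[
\mathcal K(n_1,n_2)=\sum_{Q\in\Z^3}\varpi(Q)\,U\Big(\frac mM\Big)V\Big(\frac{\delta M}X\Big)\varphi(\xi)\,\cS(Q,n_1)\overline{\cS(Q,n_2)} .
\]

We expand the arithmetic factors in additive characters. First,
\begin{equation}\label{expandS}
\cS(Q,n)=\frac1n\sums_{a\bmod n}\ \sum_{t\bmod n}e\Big(\frac{a\bar pQ(t)+t-\xi}n\Big),
\end{equation}
because the sum over $t$ vanishes when $(a,n)>1$. Second,
\[
\varpi(Q)=\sum_{A,B,C\bmod p}\hat\varpi(A,B,C)\,e\Big(\frac{Am+Bb+Cc}p\Big).
\]
Here $p^3\hat\varpi=pn_0-\frac{p(p-1)}2$, where $n_0$ counts the irreducible polynomials $t^2+bt+c$ modulo $p$ with $A+Bb+Cc=0$. Put $\Delta=B^2-AC$. If $\Delta\neq0$, then $n_0=\frac12(p-(\frac\Delta p))$. If $\Delta=0$, then $n_0=0$, except that $n_0=\frac{p(p-1)}2$ at the origin. Hence
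\begin{equation}\label{varpi}
\hat\varpi(A,B,C)=\theta(B^2-AC)-p\,\theta(0)\,\mathbf 1_{A\equiv B\equiv C\equiv0\bmod p},
\end{equation}
where $|\theta(\Delta)|\le1$ and $\theta(\Delta)$ depends only on $(\frac\Delta p)$.

Now apply Poisson summation in $Q\in\Z^3$. The frequencies are $(A,B,C)/p$, where
\begin{equation}\label{freq}
(A,B,C)\in\frac{a_1}{n_1}(t_1^2,t_1,1)-\frac{a_2}{n_2}(t_2^2,t_2,1)+\Z^3 .
\end{equation}
These vectors have denominators prime to $p$, so they can be reduced modulo $p$. We have $dm\,db\,dc=2m\,dm\,d\xi\,d\delta$. Thus $\mathcal K(n_1,n_2)$ is the sum, over the $a_i$, the $t_i$ and $(A,B,C)$, of
\begin{multline}\label{term}
\frac{\hat\varpi(A,B,C)}{n_1n_2}\iiint2m\,U\Big(\frac mM\Big)V\Big(\frac{\delta M}X\Big)\varphi(\xi)\\
\times e\Big(\frac{t_1-\xi}{n_1}-\frac{t_2-\xi}{n_2}+\frac{m(A-2B\xi+C\xi^2)+C\delta}p\Big)\,dm\,d\delta\,d\xi .
\end{multline}

\emph{The terms with $C=0$.} They occur only when $n_1=n_2=n$, since the fractions $a_i/n_i$ are reduced. They make up the zero frequency of the sum over $c$, in which $\varpi(Q)|\cS(Q,n)|^2$ is replaced by its mean over $c$. By \eqref{expandS}, this mean is at most
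\[
\frac1{n^2}\sums_{a\bmod n}\Big|\sum_{t\bmod n}e\Big(\frac{amt^2+(ab+1)t}n\Big)\Big|^2\le2 .
\]
Indeed, the Gauss sum vanishes unless $(m,n)|ab+1$, and its squared modulus is at most $2n(m,n)$. So these terms contribute $O(XM\|\beta\|^2)$.

\emph{The terms with $C\neq0$.} The map
\[
(t_1,t_2,A,B,C)\mapsto(t_1+1,\,t_2+1,\,A+2B+C,\,B+C,\,C)
\]
generates a free action of $\Z$ on these terms. Summing \eqref{term} over an orbit replaces $\varphi$ by $1$. This is legitimate because the integral over $m$ decays rapidly in $\xi$. Put
\[
l=n_1n_2C,\qquad j=n_1n_2(B^2-AC).
\]
Shift $\xi$ by $B/C$ and evaluate the Fresnel integral. The orbit contributes
\begin{equation}\label{orbit}
\hat\varpi(A,B,C)\,e\Big(\frac{t_1-B/C}{n_1}-\frac{t_2-B/C}{n_2}\Big)\Psi\Big(\frac lp,\frac j{p^2}\Big),
\end{equation}
where
\[
\Psi(l,j)=\frac{Xe(\frac18\sgn l)}{M\sqrt{n_1n_2|l|}}\hat V\Big(\frac{lX}{Mn_1n_2}\Big)\int\sqrt{2m}\,U\Big(\frac mM\Big)e\Big(-\frac{mj}l-\frac{(n_1-n_2)^2}{4mln_1n_2}\Big)dm .
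\]

Next we parametrize the orbits. Choose integer representatives $a_1,a_2$ with $C=a_1/n_1-a_2/n_2$, so that $l=a_1n_2-a_2n_1$. The vector $\mathbf a=(a_1,a_2)$ is determined modulo $\mathbf n=(n_1,n_2)$. The lattice $\Z\mathbf a+\Z\mathbf n$ has index $|l|$. Since $a_i$ is prime to $n_i$, it projects onto both coordinates, and so equals $\Lambda(l,\lambda)$ for a unique unit $\lambda$. Conversely, a pair $(l,\lambda)$ arises in this way exactly when $\nu=1$, and it then determines $\mathbf a$ modulo $\mathbf n$. Counting the possible $\mathbf a$, we also see that
\begin{equation}\label{nucount}
\sums_{\lambda\bmod l}\nu\le\gcd(n_1,n_2),\quad\text{and the sum vanishes unless }\gcd(n_1,n_2)\,|\,l .
\end{equation}

Lift $t_1,t_2$ to integers, and write $B=a_1t_1/n_1-a_2t_2/n_2+B_0$ with $B_0\in\Z$. A direct calculation gives
\[
(w_1,w_2):=\Big(\frac{l(t_2-B/C)}{n_2},\ \frac{l(t_1-B/C)}{n_1}\Big)=(t_2-t_1)\,\mathbf a-B_0\,\mathbf n .
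\]
This vector is invariant under the action of $\Z$, and changing the lifts changes it by an arbitrary element of $l\Z^2$. So the orbits of $(t_1,t_2,B)$ correspond bijectively to $\Lambda(l,\lambda)/l\Z^2$, that is, to the classes $z=w_1\bmod l$. The exponential in \eqref{orbit} is $e((w_2-w_1)/l)=e((\lambda-1)z/l)$. Finally, take the representative with $t_1=0$, and write $A=A_0-a_2t_2^2/n_2$ with $A_0\in\Z$. Then
\[
j=w_1w_2+l(t_2B_0-A_0).
\]
So $j$ runs once over the integers congruent to $\lambda z^2$ modulo $l$.

Since $(\frac{n_1n_2}p)=1$, the first term of \eqref{varpi} is $\theta(j)$. For the second term we divide $(A,B,C)$ by $p$. This gives the vectors \eqref{freq} again, with $\bar pa_i$ in place of $a_i$, and the same parametrization applies. Thus the terms with $C\neq0$ contribute to $\mathcal K(n_1,n_2)$ exactly
\begin{equation}\label{kernel}
\sum_{l\ne0}\ \sums_{\lambda\bmod l}\nu\sum_{j\in\Z}\cG_j(l,\lambda)\Big(\theta(j)\Psi\Big(\frac lp,\frac j{p^2}\Big)-p\,\theta(0)\Psi(l,j)\Big).
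\end{equation}

Put $Y=XM^{1/2}/N$ and $L_0=MN^2/X$. By \eqref{enlarge}, $L_0\le(MN)^{2/3}$. The function $\Psi(l,j)$ vanishes unless $l\ll L_0$. For $|l|\ge1/p$ and every $i\geq 0$, it satisfies
\begin{equation}\label{psibound}
\Psi(l,j)\ll_i\frac Y{|l|^{1/2}}\Big(1+\frac{M|j|}{p|l|}\Big)^{-i},\qquad\frac\partial{\partial l}\Psi(l,0)\ll\frac{pY}{|l|^{3/2}} .
\end{equation}

\subsection{Proof of Theorem \ref{LS}: the terms with $j=0$}

This is where the prime $p$ is needed. Sorting the fractions $z/l$ by their denominators gives $\cG_0(l,\lambda)=\sum_{d^2|l}c_d(\lambda-1)$, where $c_d$ is the Ramanujan sum. So the terms of \eqref{kernel} with $j=0$ are
\begin{equation}\label{jzero}
\theta(0)\sum_{d\ll\sqrt{pL_0}}\ \sum_{l\ne0}\kappa_d(l)\big(\Psi(l/p,0)-p\Psi(l,0)\big),
\end{equation}
where $\kappa_d(l)=\mathbf 1_{d^2|l}\sums_{\lambda\bmod l}\nu\,c_d(\lambda-1)$.

Suppose that $n_1\ne n_2$. If $\nu=1$ and $d|l$, then $\gcd(d,\lambda-1)$ divides $n_1-n_2$. Hence, by \eqref{nucount},
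\[
|\kappa_d(l)|\le\gcd(n_1,n_2)\gcd(d,n_1-n_2).
\]
We claim that $\kappa_d(l)$ depends on $l$ only through $\gcd(l,(dn_1n_2)^2)$. For each $s$ in \eqref{nu}, the sum over $\lambda$ is a product of local sums over the prime powers $q^i\|l$. The local sum is $1$ if $q\nmid dn_1n_2$. Suppose that $q|dn_1n_2$ and $i\ge2v_q(dn_1n_2)$. The local sum then vanishes unless $n_1/s$ and $n_2/s$ have the same valuation $v$. In that case it has $q^v$ equal terms, coming from $\lambda\equiv n_2/n_1\bmod q^{i-v}$. In either case it is independent of $i$, which proves the claim.

By M\"obius inversion, $\kappa_d(l)=\sum_{r|l}\gamma_r$, where $\gamma_r$ vanishes unless $d^2\,|\,r\,|\,(dn_1n_2)^2$, and
\[
\gamma_r\lessapprox\gcd(n_1,n_2)\gcd(d,n_1-n_2).
\]
Summed over the non-zero multiples $l$ of $r$, both $\Psi(l/p,0)$ and $p\Psi(l,0)$ give
\[
\frac pr\int_{|t|\ge r}\Psi(t,0)\,dt+O(p^2Yr^{-1/2}),
\]
by \eqref{psibound}. The integrals cancel, and $r\ge d^2$. So \eqref{jzero} is
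\[
\lessapprox Y\gcd(n_1,n_2)\sum_{d\ll\sqrt{pL_0}}\frac{\gcd(d,n_1-n_2)}d\lessapprox Y\gcd(n_1,n_2).
\]
Summed against $|\beta_{n_1}\beta_{n_2}|$, this gives $\lessapprox YN\|\beta\|^2=XM^{1/2}\|\beta\|^2$.

Suppose now that $n_1=n_2=n$. By \eqref{nucount} we have $|\kappa_d(l)|\le nd$, and $\kappa_d(l)=0$ unless both $n$ and $d^2$ divide $l$. Since $\gcd(n,d^2)\le n^{1/2}\gcd(n,d)$, the sum \eqref{jzero} is
\[
\lessapprox YL_0^{1/2}\sum_{d\ll\sqrt{pL_0}}\frac{\gcd(n,d^2)}d\lessapprox Y(L_0N)^{1/2}=M(XN)^{1/2}\le XM .
\]

\subsection{Proof of Theorem \ref{LS}: the terms with $j\neq0$}

Restrict to $\pm l\sim L$, where $L\ll pL_0$. By \eqref{psibound}, the terms with $|j|>J=p^2(XM)^\ep L/M$ are negligible, so we may assume $J\ge1$. We have $J\lessapprox N^2/X$. We also have $J\lessapprox L^{1/2}$, because $L_0\le M^{4/3}$.

Regard the last factor of \eqref{kernel} as a function of $(n_1/N,n_2/N)\in[\frac12,3]^2$. Its derivatives of order at most $4$ are $\lessapprox YL^{-1/2}$, uniformly in $l$ and $j$. Multiplying by a smooth cutoff and expanding in a Fourier series, we separate $n_1$ and $n_2$ from each other and from $(l,j)$. By Lemma \ref{bilinear}, the contribution of these terms is
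\[
\lessapprox Y\Big(JN+(L+N^{4/3})^{1/2}(LJ)^{1/2}\Big)\|\beta\|^2 .
\]
Now
\[
YJN\lessapprox M^{1/2}N^2,\qquad L+N^{4/3}\lessapprox(MN)^{2/3},\qquad Y(LJ)^{1/2}\lessapprox MN .
\]
Since $N\le M$, the contribution is $\lessapprox(MN)^{4/3}\|\beta\|^2$. By \eqref{enlarge} this is at most $XM\|\beta\|^2$, and Theorem \ref{LS} is proved.

\section{Optimizing the mollifier}

From now on $h\ge0$ and $h\ne0$. Fix $0<a<\frac34$ and a real function $F\in C_c^\infty(\R)$ that vanishes on $[a,\infty)$. Our mollifier is
\[
M(f)=\sum_{n\ge1}\mu(n)\gamma(n)a_f(n^2)F\Big(\frac{\log n}{\log K}\Big),\qquad\gamma(n)=\prod_{p|n}\frac1{p^{1/2}+1+p^{-1/2}} .
\]
The function $\gamma$ is chosen so that
\begin{equation}\label{constant}
L_p(\hf)\big(1-\gamma(p)a(p^2)\big)=(1-p^{-3/2})^{-1}
\end{equation}
is independent of $a(p)$. In order to remove the harmonic weights later, we include in the moments a fixed finite linear combination $\Phi(f)$ of the $a_f(\ell^2)$. We write $\E[\Phi]$ for the expectation of the same combination of the $a(\ell^2)$.

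\begin{theorem}\label{moll}
Let $I=F(0)-F'(0)$. As $K\to\infty$,
\begin{align*}
\mathcal M_1:=\frac{\Av[\Phi(f)L(\frac12,\sym f)M(f)]}{\Av[1]}&\longrightarrow\E[\Phi]\,\zeta(\tfrac32)\,I,\\
\mathcal M_2:=\frac{\Av[\Phi(f)L(\frac12,\sym f)^2M(f)^2]}{\Av[1]}&\longrightarrow\E[\Phi]\,\zeta(\tfrac32)^2\Big(I^2+\frac13\int_0^\infty F''(u)^2du\Big).
\end{align*}
\end{theorem}

These limits have the form predicted in \cite{cs} for a symplectic family. We compute them by the Fourier-analytic method used for sieve weights in \cite{poly}. By linearity we may take $\Phi=a(\ell_0^2)=\prod_p\Phi_p$, where $\Phi_p=a(p^{2v_p(\ell_0)})$. Write
\begin{equation}\label{fourierF}
F(u)=\int_\R\check F(\xi)e^{-wu}d\xi,\qquad w=1+i\xi,
\end{equation}
with $\check F$ a Schwartz function. Put $s=w/\log K$ and $M_p(s)=1-\gamma(p)a(p^2)p^{-s}$. For $|x|\le1/(2\log K)$,
\begin{equation}\label{dom}
\zeta(1+s+x)^{-1}\ll\frac{(1+|\xi|)^2}{\log K}.
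\end{equation}
Indeed, the left side is $\ll|s|$ for $|\xi|\le\log K$, and it is always $\ll\log K$. This bound justifies the passages to the limit below, by dominated convergence.

\subsection{Evaluating $\mathcal M_1$}

By \eqref{hecke}, we have $\Phi(f)M(f)=\sum_{m\ll K^a}\alpha_ma_f(m^2)/\sqrt m$ with $\alpha_m\ll1$. So the error terms in Theorem \ref{M1} add up to $O(K^{a+\ep})$. In the main term, $\ell^{-1/2}(\log(tK/\ell)+C)$ is the mean of $x^{-1}(e^CtK)^x\ell^{-1/2-x}$ over the circle $x=\sigma/\log K$, $|\sigma|=\frac12$. We insert \eqref{fourierF}. By \eqref{model}, the sum over $n$ becomes the absolutely convergent product
\[
\prod_p\frac{\E[\Phi_pL_p(\frac12+x)M_p(s)]}{\E[L_p(\frac12+x)]}=\frac{A_1(x,s)}{\zeta(1+s+x)} .
\]
For $p\nmid\ell_0$ the factor is $1-\gamma(p)p^{-1/2-s-x}$. Hence $A_1$ is holomorphic and bounded for $\Re x,\Re s>-\frac1{10}$. By \eqref{constant}, $A_1(0,0)=\E[\Phi]\zeta(\frac32)$. Thus $\mathcal M_1$ tends to $\E[\Phi]\zeta(\frac32)$ times the mean over $|\sigma|=\frac12$ of
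\[
\frac{e^\sigma}\sigma\int_\R\check F(\xi)(w+\sigma)\,d\xi=\frac{e^\sigma}\sigma\big(\sigma F(0)-F'(0)\big).
\]
This mean is $I$.

\subsection{Evaluating $\mathcal M_2$}

Write $M(f)=\sum_{n\le K^a}\beta_na_f(n^2)/\sqrt n$, where $\beta_n\ll1$. By \eqref{hecke},
\[
\Phi(f)M(f)^2=\sum_{d_1,d_2}\frac{\mu^2(d_1)}{\sqrt{d_1}\,d_2}\sum_{m,n}\frac{\alpha_{d_1d_2m}\beta_{d_1d_2n}}{\sqrt{d_1mn}}\,a_f\big((d_1mn)^2\big).
\]
We apply Theorem \ref{M2} in the variables $d_1m$ and $n$. The total error is
\[
\ll K^\ep\sum_{d_1,d_2}\frac1{\sqrt{d_1}\,d_2}\Big(\frac{K^{2a}}{d_1d_2^2}\Big)^{2/3}\ll K^{4a/3+\ep},
\]
and this is $o(K)$ because $a<\frac34$.

For the main term, the symmetry of $\mathbb T$ gives
\[
P_\ell(0,0;T)=4\langle G(x)G(y)T^{x+y}Z_\ell(x,y)\rangle.
\]
We insert \eqref{fourierF} in both copies of the mollifier. By \eqref{model}, the sum of the $Z_\ell$ becomes
\[
Z_1(x,y)\prod_p\frac{\E[\Phi_pL_p(\frac12+x)L_p(\frac12+y)M_p(s_1)M_p(s_2)]}{\E[L_p(\frac12+x)L_p(\frac12+y)]}.
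\]
When all four variables have real part greater than $-\frac1{10}$, the factor at $p\nmid\ell_0$ is
\[
1-p^{-1}(p^{-s_1}+p^{-s_2})(p^{-x}+p^{-y})+p^{-1-s_1-s_2}+O(p^{-6/5}).
\]
So the series converges absolutely on our contours, and equals
\[
\frac{\zeta(1+2x)\zeta(1+2y)\zeta(1+x+y)\zeta(1+s_1+s_2)}{\prod_{i=1,2}\zeta(1+s_i+x)\zeta(1+s_i+y)}\,A_2(x,y,s_1,s_2),
\]
with $A_2$ holomorphic and bounded in that region. By \eqref{constant}, the value of $A_2$ at the origin is $\E[\Phi]\zeta(\frac32)^2$.

Put $\sigma=(x+y)\log K$ and $\tau=xy(\log K)^2$. Then $\mathcal M_2$ tends to $\E[\Phi]\zeta(\frac32)^2$ times the mean over $\mathbb T$ of
\begin{multline*}
\frac{e^\sigma}{\sigma\tau}\iint\check F(\xi_1)\check F(\xi_2)\frac{\prod_{i=1,2}(w_i^2+\sigma w_i+\tau)}{w_1+w_2}\,d\xi_1d\xi_2\\
=\frac{e^\sigma}{\sigma\tau}\int_0^\infty(F''-\sigma F'+\tau F)^2du .
\end{multline*}
Only the part that is homogeneous of degree $0$ in $(x,y)$ can have non-zero mean. With all integrals taken over $(0,\infty)$, that part is
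\[
\frac{\sigma^2}\tau\Big(\frac16\int F''^2+\frac12F'(0)^2+\int F'^2\Big)+F(0)^2+2\int FF''.
\]
We have $\langle\sigma^2/\tau\rangle=2$ and $\int FF''=-F(0)F'(0)-\int F'^2$. The mean is therefore $I^2+\frac13\int F''^2$, and Theorem \ref{moll} is proved.

\subsection{Proportion of non-vanishing}

Suppose that $\Phi(f)\ge0$ for all $f$, that $\E[\Phi]>0$ and that $I\ne0$. The Cauchy--Schwarz inequality and Theorem \ref{moll} give
\begin{equation}\label{cs}
\liminf_{K\to\infty}\frac{\Av[\Phi(f)\mathbf 1_{L(\frac12,\sym f)\ne0}]}{\Av[1]}\ge\E[\Phi]\,\frac{I^2}{I^2+\frac13\int F''^2}.
\end{equation}
Since $I=\int_0^a(1+u)F''(u)\,du$, the best choice is to let $F''$ tend to $1+u$ in $L^2(0,a)$. Then $I$ and $\int F''^2$ both tend to $\frac13((1+a)^3-1)$. So the last fraction in \eqref{cs} may be replaced by $1-(1+a)^{-3}$.

Take $\Phi=1$, and use a value of $a$ slightly larger than the one in Theorem \ref{main}. Replacing $h(\frac{k-1}K)$ by $h(\frac kK)$ changes each sum by $O(1)$, so \eqref{mainineq} follows.

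\subsection{Removing the harmonic weights}

Put $\mathrm w_f=L(1,\sym f)/\zeta(2)>0$. For $0\le\alpha_f\le1$ we have
\[
\frac1{|H_k|}\sum_{f\in H_k}\alpha_f=\summ_{f\in H_k}\mathrm w_f\alpha_f+O(1/k).
\]
As in the method of Kowalski and Michel \cite{km}, we approximate $\mathrm w_f$ by a short Dirichlet polynomial. A contour shift, with the convexity bound for $L(s,\sym f)$ on the line $\Re s=\frac34$, gives
\[
\mathrm w_f=\sum_{n\ge1}\frac{a_f(n^2)}ne^{-n/K^{3/2}}+O(K^{-1/8+\ep}).
\]
By Lemma \ref{bessel} and Weil's bound, the sum over $c$ in \eqref{pet} is $\ll(m,n)(mn)^{1/2+\ep}/K$. So when we apply $\Av$ to the square of a tail of this series, the Kloosterman sums contribute $O(K^{1/2+\ep})$. For fixed $Y$ and $\Phi_Y(f)=\sum_{n\le Y}a_f(n^2)/n$, it follows that
\[
\limsup_{K\to\infty}\frac{\Av[|\mathrm w_f-\Phi_Y(f)|]}{\Av[1]}\le\Big(\sum_{n>Y}\frac1{n^2}\Big)^{1/2}\ll Y^{-1/2}.
\]
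Since $\mathrm w_f>0$, the same bound holds with $|\Phi_Y|$ in place of $\Phi_Y$.

By the Weierstrass approximation theorem, there is a polynomial $\Phi$ in the variables $a_f(p^2)\in[-1,3]$, $p\le Y$, such that
\[
|\Phi_Y|\le\Phi\le|\Phi_Y|+Y^{-1/2}.
\]
By \eqref{hecke} it is a finite linear combination of the $a_f(\ell^2)$, and $\E[\Phi]\ge\E[\Phi_Y]=1$. We apply \eqref{cs} with this $\Phi$ and then let $Y\to\infty$, obtaining
\[
\liminf_{K\to\infty}\frac{\Av[\mathrm w_f\mathbf 1_{L(\frac12,\sym f)\ne0}]}{\Av[1]}\ge1-\frac1{(1+a)^3}
\]
for every $a<\frac34$. As before, this gives the second assertion of Theorem \ref{main}.

Finally, recall that $|H_k|=\frac k{12}+O(1)$. Let $h(t)$ approximate $t\,\mathbf 1_{(0,1)}(t)$ from below, and let $a\to\frac34$. Since $1-(\frac47)^3=\frac{279}{343}$, we obtain \eqref{count}.

\end{document}
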